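\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fO}{\mathfrak O}
\newcommand{\fK}{\mathfrak K}
\newcommand{\bt}{\mathbf t}
\newcommand{\be}{\mathbf e}
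\newcommand{\bff}{\mathbf f}
\newcommand{\bn}{\mathbf n}
\newcommand{\bh}{\mathbf h}
\newcommand{\bV}{\mathbf V}
\newcommand{\bH}{\mathbf H}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ad}{ad}

\title[Reciprocity under Ramified Base Extension]{Reciprocity of Ideal and Quiver Zeta Functions under Ramified Base Extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Voll proved functional equations for almost all local ideal zeta functions of a homogeneous nilpotent Lie ring, and Lee and Voll extended them to quiver representations. After base extension to a number ring, these results exclude an unknown set of primes depending on the number field. We show, in every nilpotency class, that a single finite set serves for all number fields. Outside this set a functional equation holds at every prime, even a wildly ramified one, with an explicit symmetry factor. This settles a problem raised by Lee and Voll and, outside that set, a question of Carnevale, Schein and Voll. The proof uses M\"obius matrices to continue the subgroup zeta function of a finite abelian group beyond the cone of partitions.
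\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Ideal zeta functions of nilpotent Lie rings go back to Grunewald, Segal and Smith~\cite{GSS}. Voll~\cite{Voll10,Voll19} showed that, under a homogeneity condition, almost all of their Euler factors are self-reciprocal. Lee and Voll~\cite{LV} carried this over to integral representations of quivers. These proofs discard the primes at which a resolution of singularities has bad reduction. If a Lie ring $L$ is replaced by $L\otimes\cO_F$, viewed as a Lie ring over $\ZZ$, then each number field $F$ requires a new resolution, and control of the discarded primes is lost.

Lee and Voll~\cite[Remark~1.11]{LV} suggested that base extension creates no bad primes other than the ramified ones, and pointed out the same lack of control for direct products. Carnevale, Schein and Voll~\cite[Remark~1.5]{CSV} asked how the Euler factors behave at the ramified primes, and how this is governed by the structure of $L$. The published results on these problems rest on explicit formulas in class two. They cover the unramified primes for a family containing the free class-two Lie rings~\cite{SV1,CSV}, and the non-split primes for the Heisenberg Lie ring~\cite{SV2}. Formulas of that kind cannot exist in general, since ideal counts need not be polynomial on residue classes~\cite{duS,duSL}.

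In this paper we treat both problems in arbitrary nilpotency class (Theorems~\ref{t:formula} and~\ref{t:main}). Our starting point is an idea of Adin and Bauer~\cite{AB}, who credit its origin to Sanyal. They read the weights of a sum over chains as entries of a zeta matrix, and obtain reciprocity from the fact that the inverse matrix is a diagonal conjugate of the same matrix with inverted parameters. We use this fact to raise transfer matrices to negative powers. The subgroup zeta function of a finite abelian group of type $\nu$ is thereby continued to all integer vectors $\nu$, and the continuation turns out to remain correct one step outside the cone of partitions. One step is exactly the rounding error caused by ramification. Resolution of singularities is then needed only once, before any base extension is made.

We now state the results. Fix the ring of integers $\cO$ of a number field, and a finite set $Q$ of vertices. Write $\NN_0$ for the set of non-negative integers.

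\begin{defn}\label{def:rep}
Let $\cL=\bigoplus_{v\in Q}\cL_v$, where $\cL_v$ is a free $\cO$-module of finite rank $n_v$.
\begin{enumerate}[label=(\alph*)]
\item An \emph{arrow} is a linear map $\cL_{v'}\to\cL_v$, extended by zero to $\cL$. A \emph{representation} is a pair $V=(\cL,\cE)$, where $\cE\ne0$ is the algebra generated, without adjoining an identity, by finitely many arrows.
\item The representation $V$ is \emph{homogeneous} if there are gradings $\cL_v=\bigoplus_{j\ge0}\cL_v^j$ by free modules such that $\cE$ is generated by arrows of degree $-1$, and the common kernel of $\cE$ is $\cL^0\coloneqq\bigoplus_v\cL_v^0$. In this case we set
\[
 h_v\coloneqq\sum_{j\ge0}j\cdot\rk\cL_v^j .
\]
\end{enumerate}
\end{defn}

Part (b) is \cite[Condition~1.5]{LV}, with the layers of the upper central series numbered from the centre. For $|Q|=1$ it is \cite[Condition~1.1]{Voll19}.

\begin{example}\label{exa:lie}
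A non-abelian Lie ring $L$ gives a representation with one vertex, in which $\cE$ is generated by $\ad L$. It is homogeneous if $L$ has class two, if $L$ is free nilpotent of any class, or if $L$ consists of all strictly upper-triangular matrices of a given size. In the homogeneous case $h=\sum_{j\ge1}\rk(L/Z_j)$, where $(Z_j)$ is the upper central series.
\end{example}

Let $\fo$ be a compact discrete valuation ring which is an $\cO$-algebra, with residue field $\FF_q$. Let $\fO_1,\dots,\fO_g$ be discrete valuation rings which are finite extensions of $\fo$, with ramification indices $\be=(e_i)$ and inertia degrees $\bff=(f_i)$. We call $R=\fO_1\times\dots\times\fO_g$ an \emph{extension of type} $(\be,\bff)$. It need not be tame, or even separable.

\begin{defn}\label{def:zeta}
Let $\bV=(V_1,\dots,V_g)$ be representations, $V_i=(\cL_i,\cE_i)$, and put $\cL_v(R)\coloneqq\bigoplus_i\cL_{i,v}\otimes\fO_i$. Using variables $\bt=(t_v)_{v\in Q}$, define
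\[
 \zeta_{\bV,R}(\bt)\coloneqq\sum_{\Lambda}\ \prod_{v\in Q}t_v^{\,\ell(\cL_v(R)/\Lambda_v)} .
\]
Here $\ell$ is length over $\fo$, and $\Lambda=\bigoplus_v\Lambda_v$ runs over the sums of finite-index $\fo$-submodules $\Lambda_v\subseteq\cL_v(R)$ which are stable under $\prod_i\cE_i\otimes\fO_i$.
\end{defn}

The operators are extended together with the modules, as they are for the Heisenberg Lie ring over a number ring in \cite[Example~1.12]{LV}. For instance, let $\fo=\ZZ_p$ and $R=\cO_F\otimes\ZZ_p$, and let every $V_i$ come from the Lie ring $L$. Then $\zeta_{\bV,R}(p^{-s})$ is the Euler factor at $p$ of the ideal zeta function of $L\otimes\cO_F$.

\begin{theorem}[Uniform formula]\label{t:formula}
To each representation $V$ one can attach a finite set $S(V)$ of rational primes, and finitely many smooth projective equidimensional schemes $E_J$ over $\cO[1/S(V)]$, with the following property. For all $\bV$, $\be$ and $\bff$ there are rational functions $W_{\mathbf J}(q,\bt)$ such that
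\begin{equation}\label{eq:formula}
 \zeta_{\bV,R}(\bt)=\sum_{\mathbf J=(J_1,\dots,J_g)}W_{\mathbf J}(q,\bt)\prod_{i=1}^g\bigl|E_{J_i}(\FF_{q^{f_i}})\bigr|
\end{equation}
for every $\fo$ of residue characteristic outside $\bigcup_iS(V_i)$ and every extension $R$ of type $(\be,\bff)$. Here $E_{J_i}$ runs over the schemes attached to $V_i$.
\end{theorem}

As usual, $\zeta_{\bV,R}|_{q\to q^{-1}}$ is obtained from~\eqref{eq:formula} by inverting $q$, the variables $\bt$ and the Frobenius eigenvalues; see Subsection~\ref{sec:inversion}. The main theorem determines the result.

\begin{theorem}[Reciprocity under base extension]\label{t:main}
Let $V_1,\dots,V_g$ be homogeneous, and let $\fo$ and $R$ be as in Theorem~\ref{t:formula}. Then
\[
 \zeta_{\bV,R}(\bt)\big|_{q\to q^{-1}}
 =\prod_{v\in Q}\Bigl((-1)^{N_v}q^{\binom{N_v}{2}}\,t_v^{N_v+H_v}\Bigr)\cdot\zeta_{\bV,R}(\bt),
\]
where
\[
 N_v=\sum_{i=1}^g e_if_i\,n_{i,v}
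 \qquad\text{and}\qquad
 H_v=\sum_{i=1}^g(2e_i-1)f_i\,h_{i,v}.
\]
\end{theorem}

The set $S(V)$ consists of primes of bad reduction for data attached to $V$ alone. We do not compute it, and we make no claim about the primes in it.

Section~\ref{sec:prelim} collects notation and known facts. Section~\ref{sec:def} defines the continued subgroup zeta function and expresses $\zeta_{\bV,R}$ through it. Section~\ref{sec:special} spells out the two theorems for Lie rings, groups and direct products. Both theorems are proved in Section~\ref{sec:proof}, and Section~\ref{sec:further} closes with remarks and an open problem.

\section{Preliminaries}\label{sec:prelim}

\subsection{\texorpdfstring{$q$}{q}-analogs}

A bar over a rational function denotes inversion of all its variables. The Gaussian binomial coefficient $\binom ba_Y$ is zero unless $0\le a\le b$. We write
\[
 (t;q)_n\coloneqq\prod_{a=0}^{n-1}(1-q^at)
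 \qquad\text{and}\qquad
 K_n(q,t)\coloneqq(-1)^nq^{\binom n2}t^n .
\]
Then
\begin{equation}\label{eq:K}
 \overline{(t;q)_n}=K_n(q,t)^{-1}(t;q)_n,
 \qquad
 K_d(q,t)\,K_m(q,q^dt)=K_{d+m}(q,t).
\end{equation}
The order of $\GL_n(\FF_q)$, as a polynomial in $q$, satisfies
\begin{equation}\label{eq:GL}
 \overline{|\GL_n(\FF_q)|^{-1}}=q^{n^2}K_n(q,1)\,|\GL_n(\FF_q)|^{-1}.
\end{equation}
We write $\one_I$ for the indicator vector of a set $I$, and $[\mathsf P]\in\{0,1\}$ for the truth value of a statement $\mathsf P$. Adding an integer to a vector means adding it to each entry.

\subsection{Finite modules}

A finite $\fo$-module has \emph{type} $\nu$ if it is a direct sum of cyclic modules of lengths $\nu_1,\nu_2,\dots$. By Birkhoff's formula \cite[Lemma~1.4.1]{Butler}, for partitions $\mu\subseteq\nu$ with conjugates $\mu'$ and $\nu'$, a module of type $\nu$ has
\begin{equation}\label{eq:birkhoff}
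 \prod_{k\ge1}q^{\mu'_k(\nu'_k-\mu'_k)}\binom{\nu'_k-\mu'_{k+1}}{\nu'_k-\mu'_k}_{q^{-1}}
\end{equation}
submodules of type $\mu$.

For $l\in\ZZ$, let the \emph{block} $\nu_{e,f}(l)\in\ZZ^{ef}$ list the numbers $\lfloor(l+j)/e\rfloor$ for $j=e-1,\dots,0$, each repeated $f$ times. Suppose that $\fO/\fo$ has ramification index $e$, inertia degree $f$ and uniformizer $\pi$. For $l\ge0$, the $\fo$-module $\fO/\pi^l\fO$ has type $\nu_{e,f}(l)$; see \cite[Lemma~2.3]{CSV}.

For every $l$, the set of entries of the block is $\{\lfloor l/e\rfloor,\lceil l/e\rceil\}$, and their sum is $fl$. Consequently
\begin{equation}\label{eq:block}
 -\nu_{e,f}(-l)-2\ \text{ is a rearrangement of }\ \nu_{e,f}(l-2e).
\end{equation}

\subsection{Inversion of \texorpdfstring{$q$}{q}}\label{sec:inversion}

We follow Denef and Meuser~\cite{DM}; see also \cite[Remark~1.7]{Voll19}. The functions $W_{\mathbf J}$ constructed below have denominators which are products of monomials and of binomials $1-q^a\bt^{\mathbf b}$ with $\mathbf b\ge0$. We consider only formulas of this kind.

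Fix $\fo$. If $E$ is smooth, projective and equidimensional over $\FF_q$, then $k\mapsto|E(\FF_{q^{fk}})|$ is a finite sum of terms $\pm\alpha^k$ with $\alpha\neq0$. By Poincar\'e duality, its value at $k=-1$ is $q^{-f\dim E}|E(\FF_{q^f})|$. For $k\ne0$, let $\zeta^{(k)}(\bt)$ be the result of replacing $q$ by $q^k$ in~\eqref{eq:formula}, with the point counts interpreted in this way. We define
\begin{equation}\label{eq:inversion}
 \zeta_{\bV,R}\big|_{q\to q^{-1}}\coloneqq\zeta^{(-1)}(\bt^{-1})
 =\sum_{\mathbf J}\overline{W_{\mathbf J}}\ \prod_{i=1}^gq^{-f_i\dim E_{J_i}}\bigl|E_{J_i}(\FF_{q^{f_i}})\bigr| .
\end{equation}
Here and below, dimensions are relative to the base.

For $k\ge1$, the function $\zeta^{(k)}$ is the zeta function of any extension of type $(\be,\bff)$ over the unramified extension of $\fo$ of degree $k$. A linear combination of functions $\alpha^k$ which vanishes for all $k\ge1$ vanishes identically. After clearing denominators, this shows that~\eqref{eq:inversion} does not depend on the choice of the formula~\eqref{eq:formula}.

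\section{Main definitions and their lattice interpretations}\label{sec:def}

We introduce two functions, $\Psi$ and $G$, on integer vectors. Both are defined by matrices, and both count submodules when their arguments are partitions.

\subsection{Main definitions}

Let $q$ and $x$ be variables. Let $U_n$ be the $\QQ(q,x)$-vector space with basis $w_0,\dots,w_n$, so that $U_0\subset U_1\subset\cdots$. Let $\epsilon$ be the linear functional with $\epsilon(w_j)=1$ for all $j$.

\begin{defn}\label{def:B}
Define operators $Z_n$, $X_n$ and $B_n$ on $U_n$ by
\[
 Z_nw_i\coloneqq\sum_{j=i}^n\binom{n-i}{n-j}_{q^{-1}}w_j,
 \qquad
 X_nw_j\coloneqq x^jq^{j(n-j)}w_j,
 \qquad
 B_n\coloneqq X_nZ_n .
\]
\end{defn}

The matrix of $Z_n$ is the zeta matrix of~\cite{AB} for a chain with $n+1$ elements. The operator $B_n$ is triangular, with distinct monomial eigenvalues $x^jq^{j(n-j)}$. Hence it is invertible and diagonalizable.

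\begin{defn}\label{def:Psi}
For an arbitrary vector $\nu\in\ZZ^m$, set
\[
 \Psi(\nu)\coloneqq\epsilon\,B_m^{\nu_m}B_{m-1}^{\nu_{m-1}-\nu_m}\cdots B_1^{\nu_1-\nu_2}\,w_0\in\QQ(q,x).
\]
Let $\Phi(\nu)$ be the value of $\Psi$ at the non-increasing rearrangement of $\nu$.
\end{defn}

Now fix $(\be,\bff)$ and integers $d_i,m_i\ge0$, for $1\le i\le g$. Put
\[
 d\coloneqq\sum_ie_if_id_i,\qquad m\coloneqq\sum_ie_if_im_i,\qquad
 \cA\coloneqq\{(i,a)\mid 1\le i\le g,\ 1\le a\le m_i\}.
\]
For $\alpha=(i,a)\in\cA$ write $e_\alpha=e_i$, $f_\alpha=f_i$ and $y_\alpha=-(q^{d_i+a-1}t)^{f_i}$. For $\lambda\in\ZZ^\cA$, let $\nu(\lambda)\in\ZZ^m$ be the concatenation of the blocks $\nu_{e_\alpha,f_\alpha}(\lambda_\alpha)$, in any order.

\begin{defn}\label{def:G}
For $\lambda\in\ZZ^\cA$, and with $x=q^dt$, set
\[
 G(\lambda)\coloneqq\frac{\prod_{i=1}^g(t^{f_i};q^{f_i})_{d_i}}{(t;q)_d}\,
 \sum_{I\subseteq\cA}\Phi\bigl(\nu(\lambda-\one_I)\bigr)\prod_{\alpha\in I}y_\alpha\ \in\QQ(q,t).
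\]
\end{defn}

\subsection{Submodule interpretation}

Let $w_n^*$ be the functional on $U_n$ which extracts the coefficient of $w_n$. The last row of $Z_n$ consists of ones, so
\begin{equation}\label{eq:lastrow}
 w_n^*B_n=x^n\epsilon\qquad\text{on }U_n .
\end{equation}

\begin{lemma}\label{t:Psi}
Let $\nu\in\ZZ^m$.
\begin{enumerate}[label=(\alph*)]
\item If $\nu\ge0$ and $T$ is an $\fo$-module of type $\nu$, then $\Phi(\nu)=\sum_{T'\le T}x^{\ell(T/T')}$.
\item If $\nu_m=-1$, then $\Psi(\nu)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume that $\nu$ is a partition. Then $\Psi(\nu)=\epsilon B_{\nu'_1}B_{\nu'_2}\cdots w_0$. Expand this product as a sum over the multichains $\mu'_1\ge\mu'_2\ge\cdots$ with $0\le\mu'_k\le\nu'_k$. The term of $\mu$ is $x^{|\mu|}$ times the number~\eqref{eq:birkhoff}. Thus $\Psi(\nu)=\sum_{T'}x^{\ell(T')}$, and the claim follows since $T$ is isomorphic to its dual.

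(b) By~\eqref{eq:lastrow} we have $\epsilon B_m^{-1}=x^{-m}w_m^*$, and this functional vanishes on $U_{m-1}$.
\end{proof}

\begin{lemma}\label{t:G}
Suppose that $\lambda_{i,1}\ge\dots\ge\lambda_{i,m_i}\ge0$ for each $i$. Let $\pi_i$ be a uniformizer of $\fO_i$, and let $A=\bigoplus_iA_i$ be the $R$-module with
\[
 A_i=\fO_i^{d_i}\oplus\bigoplus_{a=1}^{m_i}\fO_i/\pi_i^{\lambda_{i,a}}\fO_i .
\]
Then $G(\lambda)=\sum_\Lambda t^{\ell(A/\Lambda)}$, summed over the finite-index $\fo$-submodules $\Lambda$ with $R\Lambda=A$.
\end{lemma}

\begin{proof}
As an $\fo$-module, $A\cong\fo^d\oplus T$ with $T$ of type $\nu(\lambda)$. A finite-index $\fo$-submodule is given by its intersection $T'$ with $T$, its projection to $\fo^d$, and a homomorphism from this projection to $T/T'$. The lattices in $\fo^d$ have generating function $1/(t;q)_d$. By Lemma~\ref{t:Psi}(a), the generating function of \emph{all} finite-index $\fo$-submodules of $A$ is therefore
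\begin{equation}\label{eq:all}
 \zeta_A=\Phi(\nu(\lambda))\big/(t;q)_d,\qquad x=q^dt .
\end{equation}

By M\"obius inversion in the poset of finite-index $R$-submodules, the sum in the statement equals $\sum_{A'}\mu(A',A)\,t^{\ell(A/A')}\zeta_{A'}$. Here $\mu(A',A)=0$ unless $A/A'\cong\bigoplus_i(\fO_i/\pi_i\fO_i)^{k_i}$ for some $k_i$, and in that case $\mu(A',A)=\prod_i(-1)^{k_i}q^{f_i\binom{k_i}2}$.

Fix $i$, and let $b_1,\dots,b_{d_i+m_i}$ generate the summands of $A_i$, in the displayed order. The submodule $A'_i$ is the kernel of a $k_i$-dimensional space of functionals on $A_i/\pi_iA_i$. Put this space in reduced echelon form, with the last non-zero coordinates as pivots. The pivot set $P$ is any $k_i$-element set of indices $a$ with $b_a\ne0$. The number of spaces with this pivot set is
\[
 q^{f_i\left(\sum_{a\in P}(a-1)-\binom{k_i}2\right)}.
\]
The kernel is generated by the elements $\pi_ib_a$ for $a\in P$, together with one element $b_{a'}-\sum_{a\in P,\,a>a'}\gamma_{a,a'}b_a$ for each $a'\notin P$. Adding multiples of later generators to an earlier one is an automorphism of $A_i$. Hence $A'_i$ is isomorphic to the module obtained by lowering $\lambda_{i,a}$ by one whenever $d_i+a\in P$.

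Thus each pivot $a$ carries the weight $-(q^{a-1}t)^{f_i}$. Summing over the pivots $a\le d_i$ gives $(t^{f_i};q^{f_i})_{d_i}$. By~\eqref{eq:all} we obtain the expression in Definition~\ref{def:G}, restricted to the sets $I$ with $\lambda-\one_I\ge0$. For any other $I$ the smallest entry of $\nu(\lambda-\one_I)$ is $-1$, so its term vanishes by Lemma~\ref{t:Psi}(b).
\end{proof}

\subsection{Lattice interpretation}\label{sec:lattices}

For each representation $V=(\cL,\cE)$, fix a finite set $C$ of arrows generating $\cE$. If $V$ is homogeneous, take them of degree $-1$. Let $\fO$ be a compact discrete valuation ring over $\cO$, with uniformizer $\pi$ and fraction field $\fK$, and write $\cL(\fO)=\cL\otimes\fO$.

A \emph{lattice} is a sum $M=\bigoplus_vM_v$ of full $\fO$-lattices $M_v\subset\cL_v\otimes\fK$. Writing $M_v=\xi_v\cL_v(\fO)$ with $\xi_v\in\GL_{n_v}(\fK)$, we let $\ind_v(M)$ be the valuation of $\det\xi_v$. Put $CM=\sum_{c\in C}cM$. The rank $m_v$ of $(CM)_v$ does not depend on $M$. Let
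\[
 \lambda_v(M)=(\lambda_{v,1}\ge\dots\ge\lambda_{v,m_v})\in\ZZ^{m_v}
\]
list the valuations of the elementary divisors of $(CM)_v$ relative to $M_v$. We call $M$ a \emph{subrepresentation} of $V(\fO)$ if $CM\subseteq M\subseteq\cL(\fO)$.

Given $\bV$ and $R$, let $G_v$ be the function of Definition~\ref{def:G} with $t=t_v$, $m_i=m_{i,v}$ and $d_i=n_{i,v}-m_{i,v}$. The next lemma passes from $\fo$-submodules to their spans over $R$. In class two this device is used in~\cite{GSS,SV1,CSV}.

\begin{lemma}\label{t:span}
We have
\[
 \zeta_{\bV,R}(\bt)=\sum_{M_1,\dots,M_g}\ \prod_{i=1}^g\bt^{\,f_i\ind(M_i)}\prod_{v\in Q}G_v\bigl(\lambda_v(M_1),\dots,\lambda_v(M_g)\bigr),
\]
where $M_i$ runs over the subrepresentations of $V_i(\fO_i)$.
\end{lemma}

\begin{proof}
Let $\Lambda=\bigoplus_v\Lambda_v$ have finite index, and write $R\Lambda=\bigoplus_iM_i$. Then $\Lambda$ is stable under all the operators $rc$, with $r\in\fO_i$ and $c\in C_i$, if and only if it contains $\bigoplus_iC_iM_i$. In that case each $M_i$ is a subrepresentation. Conversely, fix subrepresentations $M_i$. The stable $\Lambda$ with this span are obtained by choosing, for each $v$, a finite-index $\fo$-submodule of $\bigoplus_i(M_i/C_iM_i)_v$ which generates it over $R$. Now apply Lemma~\ref{t:G}.
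\end{proof}

\section{Specializations}\label{sec:special}

Before proving the two theorems, we record what they say in familiar settings and compare them with earlier results.

\subsection{Lie rings and groups over number rings}

\begin{corollary}\label{cor:lie}
Let $L$ be a non-abelian nilpotent Lie ring of rank $n$ which is homogeneous, and let $h$ be as in Example~\ref{exa:lie}. There is a finite set $S$ of primes, depending only on $L$, with the following property. Let $F$ be any number field, of degree $r$, and let $p\notin S$ have decomposition type $(\be,\bff)$ in $F$. Let $\zeta_p(s)$ be the Euler factor at $p$ of the ideal zeta function of $L\otimes\cO_F$, and put
\[
 \Delta\coloneqq r(n+h)+h\sum_{i=1}^g(e_i-1)f_i .
\]
\begin{enumerate}[label=(\alph*)]
\item The function $\zeta_p(s)$ depends on $F$ only through $(\be,\bff)$.
\item It satisfies $\zeta_p(s)|_{p\to p^{-1}}=(-1)^{rn}p^{\binom{rn}2-\Delta s}\,\zeta_p(s)$.
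\item Its degree as a rational function of $p^{-s}$ is $-\Delta$.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (a) and (b) follow from Theorems~\ref{t:formula} and~\ref{t:main}, since $\sum_ie_if_i=r$. For $k\ge1$, the function $\zeta^{(k)}(t)$ of Subsection~\ref{sec:inversion} is a power series with constant term~$1$. The argument given there, applied to each Laurent coefficient, shows that the same holds for $k=-1$. Hence the left side of (b) tends to $1$ as $p^{-s}\to\infty$, which proves~(c).
\end{proof}

The generic functional equation \cite[Theorem~1.2]{Voll19} for $L\otimes\cO_F$ has the exponent $r(n+h)$ in place of $\Delta$. Outside $S$, it therefore holds precisely at the unramified primes. For the Heisenberg Lie ring we have $n=3$ and $h=2$, so that $\Delta=5r+2\sum_i(e_i-1)f_i$. This agrees with the exponent predicted in \cite[Conjecture~1.4]{SV1}, cases of which were proved in \cite[Corollary~3.13]{SV2}.

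\begin{remark}
If $p$ exceeds the class of $L$, then the Hausdorff series turns $L\otimes\cO_F\otimes\ZZ_p$ into a pro-$p$ group whose open normal subgroups are exactly the ideals of finite index~\cite{Lazard}. This bound does not involve $F$. Hence Corollary~\ref{cor:lie} also holds for the normal zeta functions of these groups. In particular, it covers the base extensions of free nilpotent groups of every class, and the unitriangular groups over number rings.
\end{remark}

\subsection{Direct products and quivers}

If $\be=(1,\dots,1)$, then the symmetry factor in Theorem~\ref{t:main} is that of \cite[Theorem~1.7]{LV}. We obtain the following answer to the problem of Lee and Voll.

\begin{corollary}
For a direct product of base extensions of homogeneous representations $V_1,\dots,V_g$, the generic functional equation holds at every prime which is unramified in the extensions and does not lie over $S(V_1)\cup\dots\cup S(V_g)$.
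\end{corollary}

The following example, of arbitrary class $c\ge2$, can be checked by hand.

\begin{example}\label{exa:path}
Let $Q=\{0,\dots,c-1\}$ and $\cL_v=\cO$, with identity arrows $\cL_v\to\cL_{v-1}$. Then $h_v=v$. Let $R=\fO$ be any ramified quadratic extension. For $j,k\ge0$, exactly $q^k$ of the $\fo$-lattices in $\fO$ have span $\pi^j\fO$ and colength $j+k$, and the largest ideal in each of them is $\pi^{j+2k}\fO$. With $T_v=t_vt_{v+1}\cdots t_{c-1}$ and $T_c=1$, it follows that
\[
 \zeta_{V,\fO}(\bt)=\prod_{v=0}^{c-1}\frac1{(1-T_v)(1-qt_vT_{v+1}^2)} .
\]
Inversion multiplies this by $\prod_vqt_v^{2+3v}$, in accordance with $N_v=2$ and $H_v=3v$.
\end{example}

\section{Proof of reciprocity}\label{sec:proof}

Lemmas~\ref{t:cone} and~\ref{t:orthant} are general statements about sums over cones. The core of the argument is Lemma~\ref{t:matrices}, on the inverses of the operators $B_n$. It yields the reciprocity of $G$ in Lemma~\ref{t:Grec}, which contains everything that depends on the extension $R$. Lemma~\ref{t:denef} contains the geometry, which depends only on $V$. The two are combined in Subsection~\ref{sec:final}.

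\subsection{Sums over cones}

A \emph{character} of $\ZZ^k$ is a homomorphism to the group of Laurent monomials in $q$ and $\bt$. Its \emph{degree} is its total degree in $\bt$, which is a linear form on $\RR^k$. A function $\varphi\colon\ZZ^k\to\QQ(q,\bt)$ is \emph{quasi-exponential} if, for some $P\ge1$, each of the functions $u\mapsto\varphi(u_0+Pu)$ is a finite $\QQ(q,\bt)$-linear combination of characters. We call these the characters of $\varphi$.

All cones are closed, pointed, rational and polyhedral, and $\sigma^\circ$ is the relative interior of $\sigma$. Sums over cones are sums over their integer points. Convergence refers to the total degree in $\bt$.

\begin{defn}\label{def:pair}
Two functions $\varphi,\varphi'$ on the integer points of a cone $\sigma\subset\RR^k$ form a \emph{reciprocal pair} if $\sigma$ has a finite subdivision with the following property. For each cone $\tau$ of the subdivision there is a quasi-exponential function $\varphi_\tau$, whose characters have non-negative degree on $\tau$, such that
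\[
 \varphi(u)=\varphi_\tau(u)\quad\text{and}\quad\varphi'(u)=\overline{\varphi_\tau(-u)}
 \qquad(\forall\,u\in\tau\cap\ZZ^k).
\]
The pair is \emph{positive} if these degrees are positive on $\tau\setminus\{0\}$.
\end{defn}

Reciprocal pairs can be pulled back along integral linear maps of cones. By passing to a common subdivision they can also be multiplied, and the product is positive if one of the factors is. If $\varphi$ agrees on each cone of a subdivision with a single character of non-negative degree, then $(\varphi,\varphi)$ is a reciprocal pair.

\begin{lemma}\label{t:cone}
For a positive reciprocal pair on $\sigma$, both sums below are rational functions, and
\[
 \overline{\sum_{u\in\sigma^\circ}\varphi(u)}=(-1)^{\dim\sigma}\sum_{u\in\sigma}\varphi'(u).
\]
\end{lemma}

\begin{proof}
Let $\tau$ be a cone of the subdivision. By Stanley's reciprocity theorem~\cite{Stanley,BS}, inverting the variables $\mathbf z$ turns the rational function $\sum_{u\in\tau^\circ}\mathbf z^u$ into $(-1)^{\dim\tau}\sum_{u\in\tau}\mathbf z^u$. Separating the residue classes modulo $P$, we see that it turns
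\[
 \sum_{u:\ u_0+Pu\in\tau^\circ}\mathbf z^u
 \qquad\text{into}\qquad
 (-1)^{\dim\tau}\sum_{u:\ -u_0+Pu\in\tau}\mathbf z^u .
\]
The denominators are products of factors $1-\mathbf z^u$ with $u$ on a ray of $\tau$. By positivity, we may substitute any character of $\varphi_\tau$ for $u\mapsto\mathbf z^u$. Every character $\chi$ satisfies $\overline{\chi(-u)}=\chi(u)$, so we obtain the assertion for $\tau$. Now sum over the cones $\tau$ with $\tau^\circ\subseteq\sigma^\circ$, and use the Euler relation
\[
 \sum_{\tau:\ \tau^\circ\subseteq\sigma^\circ}(-1)^{\dim\tau}[u\in\tau]=(-1)^{\dim\sigma}[u\in\sigma].\qedhere
\]
\end{proof}

\begin{lemma}\label{t:orthant}
Let $(\varphi,\varphi')$ be a positive reciprocal pair on the orthant with coordinate set $J\sqcup J'$. Let $Y_\alpha$, for $\alpha\in J$, be powers of $q$, and put $\rho(u)=\prod_{\alpha\in J}(Y_\alpha[u_\alpha>0]-1)$. Then
\[
 \overline{\sum_{u}\rho(u)\varphi(u)}
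 =(-1)^{|J'|}\prod_{\alpha\in J}Y_\alpha^{-1}\sum_{u:\ \supp u\supseteq J'}\rho(u)\varphi'(u).
\]
\end{lemma}

\begin{proof}
For $I\subseteq J\sqcup J'$, with complement $I^c$, let $\Sigma_I(\varphi)$ be the sum of $\varphi(u)$ over all $u$ with $\supp u\supseteq I$. Applying Lemma~\ref{t:cone} to each face gives
\[
 \overline{\Sigma_I(\varphi)}=\sum_{I'\supseteq I}(-1)^{|I'|}\sum_{\supp u\subseteq I'}\varphi'(u)
 =(-1)^{|J|+|J'|}\,\Sigma_{I^c}(\varphi'),
\]
because the coefficient of $\varphi'(u)$ vanishes unless $I\cup\supp u=J\sqcup J'$. We also have
\[
 \sum_u\rho(u)\varphi(u)=\sum_{I\subseteq J}(-1)^{|J\setminus I|}\,\Sigma_I(\varphi)\prod_{\alpha\in I}Y_\alpha .
\]
Apply the bar to this identity, and replace $I$ by $J\setminus I$.
\end{proof}

\subsection{Zeta and M\"obius matrices}

We use \cite[Lemma~5.3]{AB} in the case of a chain, where it is the classical inversion of the $q$-Pascal matrix:
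\begin{equation}\label{eq:AB}
 \left(\binom ba_Y\right)_{0\le a,b\le n}^{-1}
 =\left((-1)^{b-a}\,Y^{\binom b2-\binom a2}\binom ba_{Y^{-1}}\right)_{0\le a,b\le n}.
\end{equation}
Define a diagonal operator $\Theta$ by $\Theta w_j\coloneqq(-1)^jq^{\binom j2}x^{-j}w_j$. It is essential that this formula does not involve $n$.

\begin{lemma}\label{t:matrices}
The operators $B_n$ satisfy the following identities.
\begin{enumerate}[label=(\alph*)]
\item $\overline{B_n}^{\,-1}=\Theta B_n\Theta^{-1}$ on $U_n$.
\item $\epsilon\,\Theta=K_n(q,x)\,\epsilon B_n^{-2}$ on $U_n$.
\item $B_{n+1}B_n^{-1}B_{n-1}=B_n$ on $U_{n-1}$, for $n\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Y=q^{-1}$, and define $D_nw_j\coloneqq(-1)^{n-j}Y^{\binom{n-j}2}w_j$. Since $\binom n2=\binom j2+j(n-j)+\binom{n-j}2$, we have
\[
 \Theta=(-1)^nq^{\binom n2}D_nX_n^{-1}\qquad\text{on }U_n .
\]

(a) With $a=n-j$ and $b=n-i$, identity~\eqref{eq:AB} says that $Z_n^{-1}=D_n^{-1}\overline{Z_n}D_n$. As $\overline{X_n}=X_n^{-1}$, it follows that
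\[
 \overline{B_n}^{\,-1}=D_nZ_nD_n^{-1}X_n=(D_nX_n^{-1})\,B_n\,(D_nX_n^{-1})^{-1}.
\]

(b) By the $q$-binomial theorem,
\[
 \epsilon D_nZ_nw_i=\sum_a(-1)^aY^{\binom a2}\binom{n-i}a_Y=[i=n].
\]
Hence $\epsilon\,\Theta B_n=(-1)^nq^{\binom n2}w_n^*$. By~\eqref{eq:lastrow}, $\epsilon\,\Theta B_n^2=K_n(q,x)\,\epsilon$.

(c) Let $b_n(j,i)$ be the coefficient of $w_j$ in $B_nw_i$. For $i\le n$, multiply Pascal's rule
\[
 \binom{n+1-i}{n+1-j}_Y=\binom{n-i}{n-j}_Y+Y^{n+1-j}\binom{n-i}{n+1-j}_Y
\]
by $x^jq^{j(n+1-j)}$. The result is $b_{n+1}(j,i)=q^jb_n(j,i)+x\,b_n(j-1,i)$. Thus $B_{n+1}=\Xi B_n$ on $U_n$, where $\Xi w_j\coloneqq q^jw_j+xw_{j+1}$. This operator does not involve $n$ either. Therefore $B_{n+1}B_n^{-1}B_{n-1}=\Xi B_{n-1}=B_n$ on $U_{n-1}$.
\end{proof}

Call $\nu\in\ZZ^m$ \emph{almost decreasing} if $\nu_a\ge\nu_b-1$ whenever $a<b$. Part (b) of the next lemma resembles the straightening rule for Hall--Littlewood functions \cite[III.2, Example~2]{Macdonald}.

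\begin{lemma}\label{t:Psirec}
Let $\nu\in\ZZ^m$.
\begin{enumerate}[label=(\alph*)]
\item $\overline{\Psi(-\nu)}=K_m(q,x)\,\Psi(\nu-2)$.
\item If $\nu$ is almost decreasing, then $\Psi(\nu)=\Phi(\nu)$.
\item If all entries of $\nu$ are at least $-2$ and one of them is $-1$, then $\Phi(\nu)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply Lemma~\ref{t:matrices}(a) to each factor in Definition~\ref{def:Psi}. The inner copies of $\Theta$ cancel and $\Theta w_0=w_0$, so
\[
 \overline{\Psi(-\nu)}=\epsilon\,\Theta\,B_m^{\nu_m}B_{m-1}^{\nu_{m-1}-\nu_m}\cdots B_1^{\nu_1-\nu_2}w_0 .
\]
Now use Lemma~\ref{t:matrices}(b).

(b) Suppose that $\nu_{n+1}=\nu_n+1$. Exchanging these two entries changes the exponent of $B_n$ from $-1$ to $1$, and lowers the exponents of $B_{n+1}$ and $B_{n-1}$ by one; for $n=1$, note that $B_0$ is the identity of $U_0$. By Lemma~\ref{t:matrices}(c), the value of $\Psi$ does not change. Every ascent of an almost decreasing vector has this form, and the vector is still almost decreasing after the exchange. Finitely many exchanges sort $\nu$.

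(c) Sort $\nu$, and then move one entry $-1$ to the last place. The resulting vector is almost decreasing. Apply (b) and Lemma~\ref{t:Psi}(b).
\end{proof}

\subsection{Reciprocity of \texorpdfstring{$G$}{G}}

We return to the notation of Definition~\ref{def:G}. Let $\mathbf s\in\ZZ^\cA$ have entries $s_\alpha=2e_\alpha-1$, and put
\begin{equation}\label{eq:Gamma}
 \Gamma\coloneqq K_{d+m}(q,t)\Big/\prod_{i=1}^gK_{d_i+m_i}(q^{f_i},t^{f_i}).
\end{equation}

\begin{lemma}\label{t:Grec}
The function $G$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item The functions $G(\lambda)$ and $\Gamma\cdot G(\lambda-\mathbf s)$ form a reciprocal pair on the orthant $\lambda\ge0$.
\item If $\lambda_\alpha\ge1$ for all $\alpha$, and $\lambda_\beta<s_\beta$ for some $\beta$, then $G(\lambda-\mathbf s)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Subdivide the orthant by the hyperplanes $\lambda_\alpha/e_\alpha=\lambda_\beta/e_\beta$. Given a cone $\tau$ of the subdivision, order $\cA$ so that the sequence $(\lambda_\alpha/e_\alpha)$ is non-increasing for all $\lambda\in\tau$. For every $\lambda\in\ZZ^\cA$, let $\nu_\tau(\lambda)$ be the concatenation of the blocks in this order. Define $G_\tau$ on $\ZZ^\cA$ as in Definition~\ref{def:G}, with $\Psi\circ\nu_\tau$ in place of $\Phi\circ\nu$.

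Let $P$ be a common multiple of the $e_i$, and write $\lambda=\lambda^*+Pu$. The exponents of the operators $B_n$ in $\Psi(\nu_\tau(\lambda-\one_I))$ are affine functions of $u$. The linear part of an exponent is zero inside a block, is $P(u_\alpha/e_\alpha-u_\beta/e_\beta)$ between consecutive blocks $\alpha,\beta$, and is $Pu_\alpha/e_\alpha$ at the end of the last block. All these are non-negative on $\tau$. Diagonalizing the $B_n$, we see that $G_\tau$ is quasi-exponential, with characters of non-negative degree on $\tau$.

Let $\lambda\in\tau$. The entries in block $\alpha$ of $\nu_\tau(\lambda-\one_I)$ belong to $\{c_\alpha-1,c_\alpha\}$, where $c_\alpha=\lceil\lambda_\alpha/e_\alpha\rceil$. Since $(c_\alpha)$ is non-increasing, this vector is almost decreasing. Lemma~\ref{t:Psirec}(b) gives $G_\tau(\lambda)=G(\lambda)$.

Similarly, the entries in block $\alpha$ of $-\nu_\tau(-\lambda-\one_I)$ belong to $\{c'_\alpha,c'_\alpha+1\}$, where $c'_\alpha=\lfloor\lambda_\alpha/e_\alpha\rfloor$. So this vector is almost decreasing as well. Lemma~\ref{t:Psirec}(a),(b) and~\eqref{eq:block} now give
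\begin{align*}
 \overline{\Psi\bigl(\nu_\tau(-\lambda-\one_I)\bigr)}
 &=K_m(q,x)\,\Phi\bigl(-\nu_\tau(-\lambda-\one_I)-2\bigr)\\
 &=K_m(q,x)\,\Phi\bigl(\nu(\lambda-\mathbf s-\one_{\cA\setminus I})\bigr).
\end{align*}
Moreover,
\[
 \prod_{\alpha\in I}\overline{y_\alpha}
 =\prod_{\alpha\in\cA\setminus I}y_\alpha\Big/\prod_{\alpha\in\cA}y_\alpha
 \qquad\text{and}\qquad
 \prod_{\alpha\in\cA}y_\alpha=\prod_{i=1}^gK_{m_i}\bigl(q^{f_i},q^{f_id_i}t^{f_i}\bigr).
\]
The bar multiplies the prefactor in Definition~\ref{def:G} by $K_d(q,t)/\prod_iK_{d_i}(q^{f_i},t^{f_i})$. Replace $I$ by its complement, and collect the constants using~\eqref{eq:K} and $x=q^dt$. We get $\overline{G_\tau(-\lambda)}=\Gamma\cdot G(\lambda-\mathbf s)$.

(b) Fix $I$ and put $l=\lambda-\mathbf s-\one_I$. Then $l_\alpha>-2e_\alpha$ for all $\alpha$, so all entries of $\nu(l)$ are at least $-2$. Also $-2<l_\beta/e_\beta<0$, so the floor or the ceiling of $l_\beta/e_\beta$ is $-1$. By Lemma~\ref{t:Psirec}(c), every term of $G(\lambda-\mathbf s)$ vanishes.
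\end{proof}

\begin{example}
Let $g=1$, $(e_1,f_1)=(2,1)$ and $(d_1,m_1)=(0,1)$. Then
\[
 G(l)=\frac{1-(qt)^{\lfloor l/2\rfloor+1}}{1-qt}.
\]
Indeed $\overline{G(-l)}=-qt\,G(l-3)$ and $G(-1)=G(-2)=0$.
\end{example}

\subsection{Sums over lattices}

In this subsection we fix one representation $V$, and $q$ denotes the size of the residue field of $\fO$. We attach to a lattice $M$ the vector $\inv(M)$ consisting of the following integers:
\begin{itemize}
\item the numbers $\ind_v(M)$ and $\lambda_{v,a}(M)$ of Subsection~\ref{sec:lattices};
\item the minimum $\eta(M)$ of all the $\lambda_{v,a}(M)$;
\item the largest integer $\theta(M)$ with $M\subseteq\pi^{\theta(M)}\cL(\fO)$;
\item if $V$ is homogeneous, the largest integer $\kappa(M)$ such that the projection of $M$ to degree zero lies in $\pi^{\kappa(M)}\cL^0(\fO)$.
\end{itemize}
Thus $M$ is a subrepresentation if and only if $\eta(M)\ge0$ and $\theta(M)\ge0$. Put $\bH=\prod_v\GL_{n_v}$. The next lemma is Denef's computation~\cite{Denef}, applied to a compactification of $\bH$.

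\begin{lemma}\label{t:denef}
There exist a finite set $S(V)$ of primes, a finite family of finite sets $J$, smooth projective schemes $E_J$ over $\cO[1/S(V)]$ of pure dimension $\dim\bH-|J|$, and integral linear maps $u\mapsto\inv(u)$ and $u\mapsto\beta(u)$ on each $\ZZ^J$, such that the following hold. Here $\fO$ ranges over the rings of residue characteristic outside $S(V)$.
\begin{enumerate}[label=(\alph*)]
\item The ranks $m_v$ do not depend on $\fO$, and for every function $\varphi$ for which the inner sums converge,
\[
 \sum_M\varphi(\inv M)=\sum_J\frac{|E_J(\FF_q)|}{|\bH(\FF_q)|}\sum_{u\in\NN_0^J}q^{-\beta(u)}\varphi(\inv u)\prod_{\alpha\in J}\bigl(q[u_\alpha>0]-1\bigr).
\]
\item If $0\ne u\in\NN_0^J$, then $\inv(u)=\inv(M)$ for some $\fO$ and some lattice $M\ne\cL(\fO)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\xi\in\bH$, let $C_v(\xi)$ be the juxtaposition of the matrices $\xi_v^{-1}c\,\xi_{v'}$, over the arrows $c\colon\cL_{v'}\to\cL_v$ in $C$. In characteristic zero it has the same rank $m_v$ for all $\xi$. Consider the following lists of regular functions on $\bH$:
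\begin{itemize}
\item for each $v$, the function $\det\xi_v$;
\item for each $v$ and $1\le j\le m_v$, the $j\times j$ minors of $C_v(\xi)$;
\item the entries of all the matrices $C_v(\xi)$;
\item the entries of $\xi$;
\item if $V$ is homogeneous, the entries of $\xi$ in the rows of degree zero.
\end{itemize}
No list has a common zero on $\bH$ in characteristic zero, so each defines a morphism to a projective space. By Hironaka's theorem~\cite{Hironaka}, there is a smooth projective compactification $X$ of $\bH$ to which all these morphisms extend, and whose boundary $\bigcup_\alpha E_\alpha$ has simple normal crossings. Each list then generates a sheaf $\cO_X(-\sum_\alpha k_\alpha E_\alpha)$, with $k_\alpha\in\ZZ$. The divisor of an invariant volume form $\Omega$ of $\bH$ is also supported on the boundary.

Let $J$ range over the sets, including the empty set, for which $E_J\coloneqq\bigcap_{\alpha\in J}E_\alpha$ is non-empty. Choose $S(V)$ so that all of the above spreads out over $\cO[1/S(V)]$, with a relative normal crossings boundary.

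A point $\xi\in\bH(\fK)\subset X(\fO)$ has a vector $u=(u_\alpha)$ of orders of contact with the divisors $E_\alpha$, and $u=0$ if and only if $\xi\in\bH(\fO)$. The least valuation in a list, evaluated at $\xi$, is $\sum_\alpha k_\alpha u_\alpha$. For $M=\xi\cL(\fO)$ these least valuations are, in order, $\ind_v(M)$, the sum of the $j$ smallest entries of $\lambda_v(M)$, and the numbers $\eta(M)$, $\theta(M)$ and $\kappa(M)$. Hence $\inv(M)$ is an integral linear function of $u$, which we denote by $\inv(u)$.

Let $E_I^\circ$ be the part of $E_I$ lying on no further boundary component, and put $\beta(u)=\sum_\alpha(1+\operatorname{ord}_{E_\alpha}\Omega)u_\alpha$. By Hensel's lemma, the residue disc at a point of $E_I^\circ(\FF_q)$ has coordinates which include equations of the $E_\alpha$ for $\alpha\in I$. So the points with a given contact vector $u$, of support $I$, have $|\Omega|$-volume
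\[
 |E_I^\circ(\FF_q)|\,(q-1)^{|I|}\,q^{-\beta(u)-\dim\bH}.
\]
Each lattice corresponds to a coset of $\bH(\fO)$, of volume $|\bH(\FF_q)|\,q^{-\dim\bH}$. Divide, sum over $u$, and substitute $|E_I^\circ|=\sum_{J\supseteq I}(-1)^{|J\setminus I|}|E_J|$. This proves (a).

If $I\subseteq J$, then $E_I^\circ$ is non-empty, since the crossings are normal. It therefore has a point over some finite field, and the volume above is positive for a suitable $\fO$. This proves (b).
\end{proof}

We write $\ind(u)$, $\lambda_v(u)$, $\eta(u)$, $\theta(u)$ and $\kappa(u)$ for the components of $\inv(u)$.

Suppose now that $V$ is homogeneous, and put $\bn=(n_v)$ and $\bh=(h_v)$. Both vectors are non-zero. For $j\ge1$, the map $\cL^j\to(\cL^{j-1})^{C}$ given by the arrows is injective. We enlarge $S(V)$ so that these maps remain injective over all residue fields of characteristic outside $S(V)$. Let $\delta$ act on $\cL^j\otimes\fK$ as multiplication by $\pi^j$. Call a lattice $M$ \emph{reduced} if $\kappa(M)=\eta(M)=0$. The following lemma is a form of Voll's $\delta$-equivalence \cite[Section~2]{Voll19}.

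\begin{lemma}\label{t:reduced}
Every lattice can be written uniquely as $\pi^a\delta^bM$, with $M$ reduced and $a,b\in\ZZ$. This lattice has invariants
\[
 \kappa=a,\qquad\eta=b,\qquad\ind=\ind(M)+a\bn+b\bh,\qquad\lambda_v=\lambda_v(M)+b .
\]
It is a subrepresentation if and only if $a,b\ge0$.
\end{lemma}

\begin{proof}
We have $c\delta=\pi\delta c$ for all $c\in C$. So $\delta$ raises each $\lambda_{v,a}$ by one, adds $\bh$ to $\ind$, and preserves $\kappa$. Multiplication by $\pi$ preserves the $\lambda_v$, adds $\bn$ to $\ind$, and raises $\kappa$ by one. This proves the first two assertions.

Clearly a subrepresentation has $\kappa,\eta\ge0$. Conversely, suppose that $CM'\subseteq M'$ and $\kappa(M')\ge0$. We show by induction on $j$ that the component $w^j$ of degree $j$ of every $w\in M'$ is integral. For $j=0$ this is the assumption. For $j\ge1$ and $c\in C$, the vector $cw^j$ is the component of degree $j-1$ of $cw\in M'$, so it is integral. Injectivity over the residue field shows that $w^j$ is integral.
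\end{proof}

\subsection{Proofs of the main theorems}\label{sec:final}

We apply Lemma~\ref{t:denef} to each pair $(V_i,\fO_i)$, and mark the resulting data with the index $i$ where needed. Put $q_i=q^{f_i}$. For $\mathbf J=(J_1,\dots,J_g)$ and $u=(u_1,\dots,u_g)\in\prod_i\NN_0^{J_i}$, put
\[
 \rho(u)\coloneqq\prod_{i=1}^g\prod_{\alpha\in J_i}\bigl(q_i[u_{i,\alpha}>0]-1\bigr).
\]

\begin{proof}[Proof of Theorem~\ref{t:formula}]
By Lemmas~\ref{t:span} and~\ref{t:denef}(a), formula~\eqref{eq:formula} holds with
\[
 W_{\mathbf J}=\sum_u\rho(u)\prod_{i=1}^g\frac{q_i^{-\beta(u_i)}\,\bt^{\,f_i\ind(u_i)}}{|\bH_i(\FF_{q_i})|}\prod_{v\in Q}G_v\bigl(\lambda_v(u_1),\dots,\lambda_v(u_g)\bigr).
\]
The sum is over the cone given by $u_i\ge0$, $\eta(u_i)\ge0$ and $\theta(u_i)\ge0$ for all $i$. On this cone every $\lambda_v(u_i)$ is non-negative, and $\sum_v\ind_v(u_i)>0$ unless $u_i=0$, both by Lemma~\ref{t:denef}(b). By Lemma~\ref{t:Grec}(a), the summand without $\rho$ is therefore the first member of a positive reciprocal pair. The function $\rho$ is constant on the relative interior of each face. Lemma~\ref{t:cone} shows that $W_{\mathbf J}$ is a rational function, and it depends only on $\bV$, $\be$, $\bff$ and $\mathbf J$.
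\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We construct a second formula of the shape~\eqref{eq:formula}, in which reciprocity holds term by term. By Lemmas~\ref{t:span} and~\ref{t:reduced},
\[
 \zeta_{\bV,R}=\sum_{M_1,\dots,M_g\text{ reduced}}\ \sum_{a,b\in\NN_0^g}\ \prod_{i}\bt^{\,f_i(\ind(M_i)+a_i\bn_i+b_i\bh_i)}\prod_vG_v\bigl((\lambda_v(M_i)+b_i)_i\bigr).
\]
Put $z=\prod_vt_v$, and note that $\sum_{k\in\ZZ}z^{|k|}=(1+z)/(1-z)$. A sum over reduced lattices can thus be written as a sum over all lattices $M$. To do so, evaluate the summand at the reduced representative of $M$, and give it the weight
\[
 \Bigl(\frac{1-z}{1+z}\Bigr)^2z^{|\kappa(M)|+|\eta(M)|}.
\]
The invariants of the reduced representative are given by the linear maps
\[
 \ind^0(u_i)\coloneqq\ind(u_i)-\kappa(u_i)\bn_i-\eta(u_i)\bh_i,
 \qquad
 \lambda^0_v(u_i)\coloneqq\lambda_v(u_i)-\eta(u_i).
\]
Lemma~\ref{t:denef}(a) now gives~\eqref{eq:formula} with
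\begin{equation}\label{eq:W}
 W_{\mathbf J}=\Bigl(\frac{1-z}{1+z}\Bigr)^{2g}\prod_i|\bH_i(\FF_{q_i})|^{-1}
 \sum_{u,a,b\ge0}\rho(u)\,\chi(u,a,b)\prod_vG_v\bigl((\lambda^0_v(u_i)+b_i)_i\bigr),
\end{equation}
where
\[
 \chi(u,a,b)\coloneqq\prod_{i}q_i^{-\beta(u_i)}\,z^{|\kappa(u_i)|+|\eta(u_i)|}\,\bt^{\,f_i(\ind^0(u_i)+a_i\bn_i+b_i\bh_i)} .
\]

Lemmas~\ref{t:denef}(b) and~\ref{t:reduced} yield three facts about $u_i\in\NN_0^{J_i}$.
\begin{enumerate}[label=(\roman*)]
\item All entries of the vectors $\lambda_v^0(u_i)$ are non-negative, and for some $v$ one of them is zero.
\item $\ind^0(u_i)\ge0$, since a reduced lattice is contained in $\cL_i(\fO)$.
\item If $\ind^0(u_i)$, $\kappa(u_i)$ and $\eta(u_i)$ all vanish, then $u_i=0$, since a lattice with these invariants equals $\cL_i(\fO)$.
\end{enumerate}
Subdivide the orthant by the signs of the $\kappa(u_i)$ and $\eta(u_i)$. On each cone, $\chi$ is a single character. By (ii) and (iii), its degree is positive away from the origin. So $(\chi,\chi)$ is a positive reciprocal pair. By (i), we may pull back the pairs of Lemma~\ref{t:Grec}(a), one for each $v$, and multiply them by $(\chi,\chi)$.

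Let $\Sigma$ denote the sum over $u,a,b$ in~\eqref{eq:W}. Apply Lemma~\ref{t:orthant}, with the $2g$ coordinates $a_i,b_i$ as $J'$. With $\Gamma_v$ the constant~\eqref{eq:Gamma} of $G_v$, we get
\[
 \overline\Sigma=\prod_iq_i^{-|J_i|}\prod_v\Gamma_v\cdot
 \sum_{\substack{u\ge0\\ a,b\ge1}}\rho(u)\,\chi(u,a,b)\prod_vG_v\bigl((\lambda^0_v(u_i)+b_i-2e_i+1)_i\bigr).
\]
Suppose that $b_i<2e_i-1$ for some $i$. By (i), there is a vertex $v$ at which $\lambda_v^0(u_i)$ has a zero entry. The factor $G_v$ then vanishes, by Lemma~\ref{t:Grec}(b). Hence only the terms with $a_i\ge1$ and $b_i\ge2e_i-1$ for all $i$ remain. Shifting $a_i$ by $1$ and $b_i$ by $2e_i-1$ gives
\[
 \overline\Sigma=\prod_i\Bigl(q_i^{-|J_i|}\,\bt^{\,f_i\bn_i+(2e_i-1)f_i\bh_i}\Bigr)\prod_v\Gamma_v\cdot\Sigma .
\]

The first factor in~\eqref{eq:W} is invariant under the bar. By~\eqref{eq:GL}, the bar multiplies the second factor by $\prod_i\bigl(q_i^{\dim\bH_i}\prod_vK_{n_{i,v}}(q_i,1)\bigr)$. By~\eqref{eq:Gamma},
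\[
 \Gamma_v\prod_iK_{n_{i,v}}(q_i,1)\,t_v^{f_in_{i,v}}=K_{N_v}(q,t_v).
\]
Since $\dim E_{J_i}=\dim\bH_i-|J_i|$, we conclude that
\[
 \overline{W_{\mathbf J}}\,\prod_iq_i^{-\dim E_{J_i}}=\prod_vK_{N_v}(q,t_v)\,t_v^{H_v}\cdot W_{\mathbf J}.
\]
Substituting this into~\eqref{eq:inversion} proves the theorem.
\end{proof}

\section{Further discussion}\label{sec:further}

The correction $\sum_i(e_i-1)f_i$ in Corollary~\ref{cor:lie} is the $p$-adic valuation of the discriminant of $F$ when $p$ is tamely ramified. At a wildly ramified prime that valuation is larger, but the zeta function does not detect the difference. The reason is visible in Lemma~\ref{t:span}: the extension $\fO_i/\fo$ enters only through the $\fo$-module structure of the quotients $\fO_i/\pi_i^l\fO_i$.

It is noted in \cite[Section~1.1]{CSV} that uniformity of zeta functions is not known to pass to direct products. Theorem~\ref{t:formula} gives a sufficient condition. If the schemes $E_J$ attached to each $V_i$ have polynomially many points, then outside $\bigcup_iS(V_i)$ every base extension of every product of the $V_i$ is described by one rational function for each decomposition type, ramified or not.

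Maximality of $R$ is used in two places. It gives the classification of modules in Lemma~\ref{t:G}, and it ensures that the entries of a block differ by at most one, which is what Lemma~\ref{t:Psirec}(b) requires. Both properties fail for general orders.

\begin{problem}
Determine the orders $\mathcal R$ in number fields with the following property: for every homogeneous nilpotent Lie ring $L$ and every prime $p\notin S(L)$, the Euler factor at $p$ of the ideal zeta function of $L\otimes\mathcal R$ is self-reciprocal.
\end{problem}

\end{document}
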